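\documentclass[10pt,reqno]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\title{Modular form inequalities for sphere packings in dimensions $24n$ and $24n+8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

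\begin{abstract}
We extend the modular form inequalities behind the optimality of the $E_8$ and Leech lattices to every dimension $d\equiv 0,8 \pmod{24}$, without computer calculation. We show that they fail for all parameters of even unimodular lattices other than the extremal ones in these dimensions. We also determine asymptotically the last sign change of the Fourier transform of the resulting magic function.
\end{abstract}

\maketitle

\section{Introduction}

Viazovska \cite{V} and Cohn--Kumar--Miller--Radchenko--Viazovska \cite{CKMRV} solved the sphere packing problem in dimensions $8$ and $24$ by constructing \emph{magic functions} for the linear programming bound of Cohn and Elkies \cite{CE}. Both proofs end with inequalities between a quasimodular form and a modular form of level $2$. We begin by stating these in a way that makes sense in any dimension. (The notation is recalled in Section \ref{sec:prelim}.)

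Let $d\ge0$ be a multiple of $8$ and put $k=2-d/2$. A \emph{pair} consists of
\begin{itemize}
\item $F\in\bR[E_2,E_4,E_6,\Delta^{-1}]$ of weight $k+2$ and depth at most $2$,
\item $G\in\bR[H_2,H_4,\Delta^{-1}]$ of weight $k$, with $G=G|_kS-G|_kST$,
\end{itemize}
both vanishing at $i\infty$. For integers $0\le n\le N$, the pair has \emph{type} $(d,n,N)$ if, as $t\to\infty$,
\[
A(t):=t^{-k}(G+F)(i/t)=O(te^{2\pi Nt}),\qquad B(t):=t^{-k}(G-F)(i/t)=O(te^{2\pi nt}).
\]
Such a pair gives a radial Schwartz function $H$ on $\bR^d$ such that, for $\|\bx\|^2=2s$,
\begin{equation}\label{eq:magic}
\begin{aligned}
H(\bx)&=-\sin^2(\pi s)\int_0^\infty A(t)e^{-2\pi st}\dd t &&(s>N),\\
\widehat H(\bx)&=\sin^2(\pi s)\int_0^\infty B(t)e^{-2\pi st}\dd t &&(s>n).
\end{aligned}
\end{equation}
Both functions vanish at the nonzero vectors of any even lattice of minimal squared length $2n+2$. The sign conditions in the ranges of \eqref{eq:magic} follow once $A$ and $B$ are positive.

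\begin{theorem}[Viazovska \cite{V}, Cohn et al.\ \cite{CKMRV}, Lee \cite{L}]\label{thm:known}
There are pairs of types $(8,0,1)$ and $(24,1,2)$ such that $0<F(it)<G(it)$ for $t>0$ and $F(it)/G(it)$ is decreasing. The second pair, suitably scaled, also satisfies
\begin{equation}\label{eq:known3}
B(t)\ge\frac{725760}{\pi}e^{2\pi t}\Big(t-\frac{10}{3\pi}\Big)\qquad(t\ge1).
\end{equation}
\end{theorem}

In the notation of \cite{L}, the pairs are $(\phi_0,-\frac{36}{\pi^2}\psi_S)$ and $(-\varphi,-\frac{432}{\pi^2}\psi_S)$. The inequalities were first verified by computer. Romik \cite{R} removed the computer in dimension $8$. Lee \cite{L} discovered the monotonicity and gave algebraic proofs in both dimensions; see also \cite{L2}, and \cite{L3} for the different family of eigenfunctions of Feigenbaum--Grabner--Hardin \cite{FGH}.

An even unimodular lattice of minimal squared length $2n+2$ has dimension $d\ge24n$ \cite{MOS}, and is \emph{extremal} if $n=\lfloor d/24\rfloor$. Gon\c calves and Vedana \cite[Theorem 4]{GV} constructed magic functions for extremal lattices when $d\le1200$ and $d\not\equiv16\pmod{24}$, and applied them to packings with forbidden distances. Their sign conditions are checked by computer, one dimension at a time. They left open the extension to all dimensions and the reason for the failure when $d\equiv16\pmod{24}$.

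We prove that all of Theorem \ref{thm:known} holds throughout this family. For positive $d\equiv0,8\pmod{24}$, write
\begin{equation}\label{eq:param}
d=24n+8(1-\ep),\qquad \ep\in\{0,1\},\qquad N_d=3n+1-2\ep .
\end{equation}
The number $2N_d$ is called $l_d$ in \cite{GV}.

\begin{theorem}\label{thm:main}
The pairs of type $(d,n,N_d)$ form a one-dimensional space, and no nonzero pair has type $(d,n,N_d-1)$. For a generator of suitable sign,
\[
0<F(it)<G(it)\qquad\text{for all }t>0,
\]
and $F(it)/G(it)$ decreases strictly from $1$ to $0$.
\end{theorem}

\begin{theorem}\label{thm:third}
Let $d=24n$, and put
\[
t_0=\frac1\pi\Big(3+\frac1{2n+1}+\frac1{2n+2}+\dots+\frac1{4n-1}\Big).
\]
The pair of Theorem \ref{thm:main} satisfies $B(t)=\alpha(t-t_0)e^{2\pi nt}+O(te^{2\pi(n-1)t})$ for some $\alpha>0$, and
\[
\Delta(it)^nB(t)>\alpha(t-t_0),\qquad\text{hence}\qquad B(t)>\alpha(t-t_0)e^{2\pi nt},\qquad\text{for all }t>0.
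\]
\end{theorem}

For $n=1$ we have $t_0=\frac{10}{3\pi}$, and this is \eqref{eq:known3}. The next theorem shows that the range of Theorem \ref{thm:main} is complete. It excludes the extremal lattices with $d\equiv16\pmod{24}$ and all non-extremal ones, however large $N$ may be.

\begin{theorem}\label{thm:converse}
If $d\ge24n+16$, then $(G-F)(it)$ changes sign for every nonzero pair of type $(d,n,N)$.
\end{theorem}

The purpose of \eqref{eq:known3} is to control $\widehat H$ where the integral in \eqref{eq:magic} diverges. For the pair of Theorem \ref{thm:main}, let $c_d$ be the least $c\ge0$ such that $\widehat H(\bx)\ge0$ whenever $\|\bx\|^2\ge c$.

\begin{theorem}\label{thm:last}
We have $H(\mathbf 0)=\widehat H(\mathbf 0)>0$ and $c_d\le2n-2\ep$ for every $d$ in \eqref{eq:param}. Moreover,
\[
\lim_{d\to\infty}\frac{c_d}{d}=\frac1{4\pi}.
\]
\end{theorem}

This removes the restriction $d\le1200$ from the packing theorem of \cite{GV} (Corollary \ref{cor:packing}). In small dimensions the data of \cite{GV} follow the pattern $c_d=2n-O(1)$; Theorem \ref{thm:last} shows that $2n-c_d$ in fact grows linearly. For $d<536$, the computations in \cite{GV} give numerical bounds that are mostly smaller than $2n-2\ep$, including $c_{48}=0$. We do not reprove those values.

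Our starting point is Lee's observation that $F$ and $G$ satisfy similar inhomogeneous differential equations. In general they are sums of solutions of a one-parameter family of third order equations. An integral transform with a positive kernel converts this family into $f''-\omega^2f=\text{const}\cdot\sech^{1+\ep}y$ (Section \ref{sec:transform}). As a result, $G-F$ is the transform of an explicit probability density (Proposition \ref{prop:formula}). We read off Theorems \ref{thm:main} and \ref{thm:third} from this formula in Section \ref{sec:ineq}. Theorems \ref{thm:converse} and \ref{thm:last} are proved in Sections \ref{sec:sum} and \ref{sec:last}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quasimodular forms and theta functions}

Let $q=e^{2\pi iz}$ and $D=q\frac{\mathrm d}{\mathrm dq}$. Let $S,T$ be the maps $z\mapsto-1/z$ and $z\mapsto z+1$, acting by the slash operator $|_k$. We write $E_2,E_4,E_6$ for the normalized Eisenstein series and $\Delta=q\prod(1-q^j)^{24}$. The \emph{depth} is the degree in $E_2$. The holomorphic quasimodular forms of even weight $w\ge0$ and depth at most $2$ form a space of dimension $\lfloor w/4\rfloor+1$.

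The fourth powers $H_2=16q^{1/2}+\cdots$, $H_4=1-8q^{1/2}+\cdots$ and $H_3=H_2+H_4$ of Jacobi's theta functions are positive on the imaginary axis and generate the modular forms on $\Gamma(2)$. In weight $2$,
\[
(H_2,H_3,H_4)|T=(-H_2,H_4,H_3),\qquad (H_2,H_3,H_4)|S=-(H_4,H_3,H_2).
\]
Thus the holomorphic forms negated by $T$ make up $H_2\cdot\bR[H_3+H_4,H_2^2]$. We also have $E_4=H_2^2+H_2H_4+H_4^2$ and $2E_6=(H_3+H_4)(E_4-3H_2^2)$.

If $F$ has weight $k+2$ and depth at most $2$, then $F|_kS=z^2F+zF^{(1)}+F^{(2)}$ with Laurent series $F^{(1)},F^{(2)}$ in $q$. Put
\[
u_0=F,\qquad u_1=2zF+F^{(1)},\qquad u_2=F|_kS,
\]
so that $u_1=u_2|T-u_2-u_0$. The following Wronskian bound is standard (cf.\ \cite{P}).

\begin{lemma}\label{lem:wronski}
If $F\ne0$, the orders in $q$ of $u_0,u_1,u_2$ have sum at most $(k+2)/4$.
\end{lemma}

\begin{proof}
The $u_i$ are linearly independent, and $\mathrm{SL}_2(\bZ)$ acts on their span by the symmetric square of its standard representation. So their Wronskian is a nonzero weakly holomorphic modular form of weight $3k+6$. Apply the valence formula.
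\end{proof}

\subsection{Serre derivatives on the imaginary axis}

The Serre derivative $\partial_k=D-\frac k{12}E_2$ intertwines $|_k$ with $|_{k+2}$, and preserves depth $\le2$ in weight $k+2$ \cite[Proposition 3.3]{KK}. We have $\partial_2H_2=\frac16H_2(H_3+H_4)$ and $\partial_4\partial_2H_2=\frac1{18}E_4H_2$. For $z=it$ define
\[
\rho=E_4^{1/2},\qquad h=\tanh\xi=\frac{E_6}{\rho^3},\qquad x=\sech^2\xi=\frac{1728\Delta}{E_4^3},\qquad \theta=x\frac{\mathrm d}{\mathrm dx}.
\]
Ramanujan's identities give $D=\rho h\theta$, $h\theta=-\frac12\frac{\mathrm d}{\mathrm d\xi}$, and
\begin{equation}\label{eq:xi}
\frac{\mathrm d\xi}{\mathrm dt}=\pi\rho,\qquad \frac{\mathrm d\rho}{\mathrm d\xi}=-\frac{E_2-h\rho}3,\qquad \partial_k(\rho^{k/2}\phi)=\rho^{k/2+1}h\Big(\theta-\frac k{12}\Big)\phi .
\end{equation}
The variable $\xi$ increases from $-\infty$ to $\infty$, and $\xi-\pi t\to-\frac12\log432$ as $t\to\infty$. Replacing $t$ by $1/t$ changes the sign of $\xi$ and fixes $t\rho$.

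\subsection{Magic functions}

For a pair we have $G|T=-G$. So $G$ involves only powers $q^s$ with $s\in\frac12+\bZ$, and $\Phi:=G-F$ determines the pair. Note that $B(t)=-(\Phi|_kS)(it)$. The bound on $B$ therefore says that $F^{(1)}$ and $G|S-F^{(2)}$ are $O(q^{-n})$. We also have
\begin{equation}\label{eq:second}
(F|_kS)|(T-2+T^{-1})=2F,\qquad (G|_kS)|(T-2+T^{-1})=-2G .
\end{equation}
By Viazovska's contour argument, in the general form of \cite[Section 2]{FGH}, the parts of \eqref{eq:magic} coming from $F$ and $G$ continue analytically to $s\ge0$. They define radial Schwartz functions with Fourier eigenvalues $+1$ and $-1$, respectively. This gives the function $H$.

Write $\cH(s)=\widehat H(\bx)$ for $\|\bx\|^2=2s$. For an integer $m\ge0$, the value $\cH(m)$ is one quarter of the coefficient of $te^{2\pi mt}$ in $B(t)$, so it vanishes for $m>n$. Since $A+B$ has no such terms, also $H(\bx)=\cH(m)$ when $\|\bx\|^2=2m$.

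\section{A positive integral transform}\label{sec:transform}

Fix $\ep\in\{0,1\}$ and put $\kappa=4\ep-2$. In the setting of \eqref{eq:param}, this is the weight of $\Delta^nG$.

\subsection{The kernel}

For $v>0$, Euler's integral gives
\[
W(v):={}_2F_1\big(\tfrac16,\tfrac56-\ep;1;1-v\big)=\int_0^1(1-w+wv)^{\kappa/12}\dd\nu(w).
\]
Here $\nu$ is the beta distribution with parameters $(\frac56,\frac16)$ if $\ep=0$, and $(\frac16,\frac56)$ if $\ep=1$. Hence
\begin{equation}\label{eq:W}
W>0,\qquad W(1)=1,\qquad vW'(v)/W(v)\ \text{ lies between $0$ and $\kappa/12$.}
\end{equation}
If $\ep=0$, then $W(v)=\frac1{2\pi}\log\frac1v+O(1)$ as $v\to0$. If $\ep=1$, then $W(0)=3/\pi$, and $W(v)\ge\int v^{w/6}\dd\nu\ge v^{1/36}$ by the AM--GM and Jensen inequalities.

Let $\cP$ be the space of real analytic functions on $\bR$ that, for large $y$, are convergent power series in $e^{-y}$ without constant term. For $p\in\cP$, the function
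\[
(\cR p)(\xi)=\int_\xi^\infty p(y)\,W\Big(\frac{\cosh^2y}{\cosh^2\xi}\Big)\dd y
\]
is real analytic on $\bR$. By \eqref{eq:W}, it is $O(\cosh^{2/3}\xi)$ when $p$ is bounded.

For large $y$, each $p\in\cP$ is a convergent series in the functions $P_s=\tanh y\sech^{2s}y$ with $s\in\frac12\bZ_{>0}$. For $\xi>0$, a standard integral \cite[7.512]{GR} gives
\begin{equation}\label{eq:gamma}
\cR P_s=\frac{x^s}2\int_1^\infty\frac{W(v)}{v^{s+1}}\dd v=\gamma(s)x^s,\qquad \gamma(s)=\frac{\Gamma(s+\frac16)\Gamma(s+\frac56-\ep)}{2\Gamma(s+1)\Gamma(s+1-\ep)}>0 .
\end{equation}
For $f\in\cP$ with $f=O(e^{-(1+\ep)y})$ as $y\to\infty$, we define $If\in\cP$ by
\[
If=f\quad(\ep=0),\qquad (If)(y)=\frac1{\cosh y}\int_0^\infty f(y+w)\sinh w\dd w\quad(\ep=1).
\]
Both $\cR$ and $I$ preserve positivity.

\subsection{Differential equations}

Define
\[
\cD_\omega=\theta\big((2\theta-\ep)^2-\omega^2\big)-4x\big(\theta+\tfrac16\big)\big(\theta+\tfrac12\big)\big(\theta+\tfrac56-\ep\big),\qquad \cL_\omega(\rho^{\kappa/2}\phi)=\rho^{\kappa/2+3}h\,\cD_\omega\phi .
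\]
This is the usual hypergeometric form of a third order modular differential operator (cf.\ \cite{FM}). Indeed, with $c=-\kappa/12$, \eqref{eq:xi} shows that $\partial_{\kappa+4}\partial_{\kappa+2}\partial_\kappa$ corresponds in the same way to
\[
(\theta+c)(\theta+c-\tfrac16)(\theta+c-\tfrac13)-x(\theta+c)(\theta+c+\tfrac13)(\theta+c+\tfrac23).
\]
Four times this differs from $\cD_\omega$ by a linear polynomial in $\theta$. So $\cL_\omega$ is $4\partial_{\kappa+4}\partial_{\kappa+2}\partial_\kappa$ plus a combination of $E_4\partial_\kappa$ and $E_6$. Its exponents at $q=0$ are $0$ and $(\ep\pm\omega)/2$.

\begin{proposition}\label{prop:inter}
For $f$ in the domain of $I$, we have $\cL_\omega(\rho^{\kappa/2}\cR If)=\rho^{\kappa/2+3}h\theta\,\cR I(f''-\omega^2f)$.
\end{proposition}

\begin{proof}
Put $\cA p=(p\cosh^\ep y)''/\cosh^\ep y$, so that $\cA If=I(f'')$. Differentiating gives
\[
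\cA P_s=(2s-\ep)^2P_s-4(s+\tfrac12)(s+1-\ep)P_{s+1}.
\]
Since $(s+1)(s+1-\ep)\gamma(s+1)=(s+\frac16)(s+\frac56-\ep)\gamma(s)$, we get $\cD_\omega\cR P_s=\theta\cR(\cA-\omega^2)P_s$. Summing over $s$ proves the identity for large $\xi$. Both sides are analytic in $\xi$.
\end{proof}

Let $f_0$ be the probability density proportional to $\sech^{1+\ep}y$.

\begin{lemma}\label{lem:source}
The function $g_\ep:=\rho^{\kappa/2+3}h\theta\,\cR If_0$ is a nonzero multiple of $H_2^{1+2\ep}(H_3+H_4)$.
\end{lemma}

\begin{proof}
All sums are over $s=\frac12,\frac32,\dots$. By \eqref{eq:xi}, the second order equation for $H_2$ says that $X=H_2/\rho$ satisfies $\theta(\theta-\frac12)X=x(\theta^2-\frac1{36})X$. Hence $X$ is a multiple of
\[
\sum_s\frac{\Gamma(s+\frac16)\Gamma(s-\frac16)}{\Gamma(s+1)\Gamma(s+\frac12)}x^s .
\]
If $\ep=1$ and $y>0$, then $I(\sech^2)=\sech y-\tanh y\arcsin(\sech y)$. The Taylor series of $(1-u^2)^{-1/2}$ and $\arcsin u$ give, for both values of $\ep$,
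\[
I(\sech^{1+\ep})=\frac1{\sqrt\pi}\sum_s\Big(1-\frac{\ep}{2s}\Big)\frac{\Gamma(s)}{\Gamma(s+\frac12)}P_s .
\]
By \eqref{eq:gamma}, $\theta\cR If_0$ is a nonzero multiple of $(\theta-\frac16)X$ if $\ep=0$, and of $(\theta-\frac12)X$ if $\ep=1$. Thus $g_0$ is a multiple of $\partial_2H_2$, and $g_1$ is a multiple of $E_4\partial_2H_2-\frac13E_6H_2=\frac12H_2^3(H_3+H_4)$.
\end{proof}

\section{Extremal pairs}

\subsection{A basis}

For $m\ge1$, put $\omega_m=2m+\ep$ and $f_m=f_0*\frac{\omega_m}2e^{-\omega_m|y|}$. Then $f_m''-\omega_m^2f_m=-\omega_m^2f_0$. The series of $f_0$ involves only $e^{-jy}$ with $j\not\equiv\omega_m\pmod2$. So $f_m\in\cP$ and $f_m=O(e^{-(1+\ep)|y|})$. In particular, $If_m$ is bounded.

\begin{proposition}\label{prop:basis}
We have $\rho^{\kappa/2}\cR If_m=G_m-F_m$ for a pair $(F_m,G_m)$ of type $(8-8\ep,0,m)$, and $F_m^{(2)}$ has a pole of order exactly $m$.
\end{proposition}

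\begin{proof}
Write $\cL=\cL_{\omega_m}$. Its exponents are $m+\ep$, $0$ and $-m$.

We first construct $F$, of weight $4\ep$, with $\Delta^mF$ holomorphic. Such forms make up a space of dimension $3m+\ep+1$. The requirements $F=O(q^{m+\ep})$ and $F^{(1)}=O(1)$ are $3m+\ep$ linear conditions, so they have a solution $F\ne0$. By Lemma \ref{lem:wronski}, the orders of $u_0,u_1,u_2$ are exactly $m+\ep,0,-m$. Their leading terms do not involve $z$, so $\cL$ raises each order by at least one. Since $\ep+3>(4\ep+6)/4$, Lemma \ref{lem:wronski} gives $\cL F=0$. Thus $u_0,u_1,u_2$ span the kernel of $\cL$.

Next we construct $G$. For $j\ge1$, the form $\psi=(H_4-H_2)(H_2H_4)^{j-1+\ep}H_3^{-2j}$ has weight $\kappa$ and is fixed by $S$. Also $\psi|TS$ is fixed by $T$ and has a pole of order $j$ in $q$. So $\psi-\psi|T$ satisfies the relation required of $G$ and vanishes at $i\infty$, and its $S$-transform has the principal part of $-\psi|TS$. A combination $G\neq0$ of these forms satisfies $G|S-F^{(2)}=O(1)$. If $\ep=1$, we add a multiple of $H_2$ to remove the term $q^{1/2}$. Then $(F,G)$ has type $(8-8\ep,0,m)$ and $G=O(q^{1/2+\ep})$.

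The form $\cL G$ has weight $4+4\ep$, is negated by $T$, and is $O(q^{1/2+\ep})$. It is holomorphic at all cusps, because $(\cL G)|S=\cL((G-F)|S)=O(t)$. Hence it is a multiple of $g_\ep$. It is nonzero, because the order of $G$ is not an integer. After scaling the pair, Proposition \ref{prop:inter} gives
\[
\cL(G-F)=-\omega_m^2g_\ep=\cL(\rho^{\kappa/2}\cR If_m).
\]
The difference $G-F-\rho^{\kappa/2}\cR If_m$ lies in the kernel of $\cL$ and tends to $0$ as $t\to\infty$. So it is a multiple of $F$. As $t\to0$ it is $O(e^{\pi/t})$, whereas $|F(it)|\asymp t^{-\kappa}e^{2\pi m/t}$. Therefore it vanishes.
\end{proof}

\subsection{An integral formula}

Let $d$ be as in \eqref{eq:param}, and put
\[
a=2n+1-\ep,\qquad \Omega=\{a,a+1,\dots,2a\}\cup\{a,a+2,a+4,\dots\}.
\]
Let $Y$ be a sum of independent random variables with densities $\frac j2e^{-j|y|}$, one for each $j\in\Omega$. Its density $f$ is a P\'olya frequency function in the sense of Schoenberg \cite{S}, with Laplace transform
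\[
M(\omega)=\int_\bR f(y)e^{\omega y}\dd y=\prod_{j\in\Omega}\Big(1-\frac{\omega^2}{j^2}\Big)^{-1}\qquad(|\Re\omega|<a).
\]
It is even, and is the convolution of $\frac a2e^{-a|y|}$ with a probability measure. Hence
\begin{equation}\label{eq:f}
f>0,\qquad e^{ay}f(y)\text{ is nondecreasing.}
\end{equation}

\begin{proposition}\label{prop:formula}
The pairs of type $(d,n,N_d)$ are the multiples of a single pair $(F,G)$, which does not have type $(d,n,N_d-1)$. With $p=If$, it satisfies
\begin{align}
\Delta^n(G-F)&=\rho^{\kappa/2}(\cR p)(\xi),\qquad \Delta^nB=\rho^{\kappa/2}(\cR p)(-\xi),\label{eq:Phi}\\
\Delta^nF&=\rho^{\kappa/2}\sum_{\substack{a<j\le2a\\ j\not\equiv a\ (2)}}C_j\,(\cR Ie^{-jy})(\xi),\qquad C_j>0.\label{eq:F}
\end{align}
\end{proposition}

\begin{proof}
The Laplace transform of $f_0$ is $M_0=\prod(1-\omega^2/j^2)^{-1}$, the product being over the positive $j\equiv a\pmod2$. That of $f_m$ is $M_0/(1-\omega^2/\omega_m^2)$. Now
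\[
\frac M{M_0}=\prod_{\substack{0<j<a\\ j\equiv a\ (2)}}\Big(1-\frac{\omega^2}{j^2}\Big)\prod_{m=n+1-\ep}^{N_d-n}\Big(1-\frac{\omega^2}{\omega_m^2}\Big)^{-1},
\]
with $n-\ep$ factors in the first product and $n-\ep+1$ in the second. By partial fractions, $f$ is a combination of the $f_m$ with $m\le N_d-n$, in which $f_{N_d-n}$ occurs. Since $f=O(e^{-ay})$, we have $p=O(e^{-(2n+1)y})$ and $\cR p=O(q^{n+1/2})$. We take the same combination of the pairs $(F_m,G_m)$ and divide by $\Delta^n$. The result is a pair satisfying \eqref{eq:Phi}, for which $F^{(2)}$ has a pole of order exactly $N_d$.

Write $f=\sum c_je^{-jy}$ for large $y$. Then $c_j=\lim_{\omega\to j}(j-\omega)M(\omega)$. So $c_j=0$ for $j\notin\Omega$, and $c_j$ has sign $(-1)^{j-a}$ for $a\le j\le2a$. By \eqref{eq:gamma}, the integral powers of $q$ in \eqref{eq:Phi} come exactly from the finitely many terms with $j\not\equiv a\pmod 2$. This proves \eqref{eq:F} with $C_j=-c_j$ for large $\xi$, and hence for all $\xi$.

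For uniqueness, take any pair of type $(d,n,N_d)$ and multiply it by $\Delta^n$. Subtract a combination of the $(F_m,G_m)$ with $m\le N_d-n$ to remove the pole of $F^{(2)}$. What remains is a pair of holomorphic forms of weights $4\ep$ and $4\ep-2$, both $O(q^{1/2+\ep})$. They vanish: for $\ep=1$ they would be multiples of $E_2^2-E_4$ and $H_2$, whose orders are too small.

Thus $\Delta^n(G-F)=\rho^{\kappa/2}\cR I\tilde f$ for a combination $\tilde f$ of these $f_m$. By \eqref{eq:gamma}, $\tilde f=O(e^{-a|y|})$, so its Laplace transform $M_0R$ is holomorphic for $|\Re\omega|<a$. Here $R$ is a rational function of $\omega^2$ that vanishes at infinity. It vanishes at the $n-\ep$ zeros of $M/M_0$, and has at most simple poles at the $n-\ep+1$ poles of $M/M_0$ and no others. So it is a multiple of $M/M_0$.
\end{proof}

We use this normalization of the pair from now on. For $n\ge1$, put $\mu=\bE\cosh Y=M(1)$, so that $1\le\mu\le\prod_{j\ge2}(1-j^{-2})^{-1}=2$.

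\section{Inequalities in dimensions $24n$ and $24n+8$}\label{sec:ineq}

\subsection{The first two inequalities}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:formula} gives the first assertion, and $0<F<G$ is immediate from \eqref{eq:Phi} and \eqref{eq:F}. As $t\to\infty$ we have $F/G\to0$, since $G$ has order $\frac12$. As $t\to0$ we have $F/G\to1$, since $B=o(A)$ at infinity.

It remains to show that $(G-F)/F$ is strictly increasing in $\xi$. By \eqref{eq:F}, it suffices to prove
\begin{equation}\label{eq:logder}
(\log\cR p)'>(\log\cR Ie^{-jy})'\qquad(j\ge a+1).
\end{equation}
Substitute $y=\xi+w$ in the definition of $\cR$. The argument of $W$ becomes $v=(\cosh w+h\sinh w)^2$, and $\partial_\xi\log v=2(\tanh(\xi+w)-h)$ lies in $(0,4)$.

Let $\ep=0$. Then $-\frac23\le\partial_\xi\log W(v)\le0$ by \eqref{eq:W}. By \eqref{eq:f}, the left side of \eqref{eq:logder} is at least $-a-\frac23$. The right side is at most $-j\le-a-1$.

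Let $\ep=1$, so that $a\ge2$. Here $Ie^{-jy}$ is a positive multiple of $e^{-jy}\sech y$. The corresponding integrand has logarithmic derivative at most
\[
-j-\tanh(\xi+w)+\tfrac13(\tanh(\xi+w)-h)<-(a+1+h).
\]
So we need $(\log\cR p)'\ge-(a+1+h)$. By \eqref{eq:f}, the function $e^{ay}p(y)\cosh y$ is nondecreasing. If $h\ge0$, the claim follows from $p'/p\ge-a-1$ and $\partial_\xi W(v)\ge0$. If $h<0$, differentiating the original integral gives $(\cR p)'\ge-p(\xi)$. By $W(v)\ge v^{1/36}$ and Jensen's inequality,
\[
\frac{a\,(\cR p)(\xi)}{p(\xi)}\ge\int_0^\infty ae^{-aw}(\cosh w+h\sinh w)^{-17/18}\dd w\ge\Big(\frac{a(a+h)}{a^2-1}\Big)^{-17/18}.
\]
Therefore $p/\cR p\le\max\big(a,\ a+h+\frac{a+h}{a^2-1}\big)\le a+1+h$.
\end{proof}

\subsection{The third inequality}

In this subsection $\ep=1$ and $a=2n$. Then
\[
p(y)=\int_y^\infty(\tanh u-\tanh y)f(u)\cosh u\dd u .
\]
Since $f$ is even, it follows that
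\begin{equation}\label{eq:psym}
p(-y)=p(y)+\mu\tanh y,\qquad p(y)\le\tfrac\mu2(1-\tanh y)\qquad(y\ge0).
\end{equation}

\begin{lemma}\label{lem:t0}
We have $\log2-\frac2\mu\int_0^\infty p(y)\dd y=\sum_{j=a+1}^{2a-1}\frac1j=\pi t_0-3$.
\end{lemma}

\begin{proof}
By Fubini's theorem the left side is $\mu^{-1}\int_\bR f\chi$, where $\chi=\cosh y\log(2\cosh y)-y\sinh y$. We have $\chi-\chi''=\sech y$, so $\chi$ has Laplace transform $\pi/((1-\omega^2)\cos\frac{\pi\omega}2)$. Write $\Gamma(b\pm c)=\Gamma(b+c)\Gamma(b-c)$. Then $M$ is a multiple of $M_a=\Gamma(a\pm\omega)/\Gamma(a+\frac12\pm\frac\omega2)$, and $M_a(1)=1/(a-1)$. By Parseval's identity, the left side equals
\[
\sigma_a=\frac{a-1}{2\pi i}\int_{i\bR}\frac{\pi M_a(\omega)\dd\omega}{(1-\omega^2)\cos\frac{\pi\omega}2}.
\]
This is defined for all integers $a\ge1$, and $\sigma_1=0$. From $M_{a+1}/M_a=4(a^2-\omega^2)/((2a+1)^2-\omega^2)$ we get
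\[
\sigma_{a+1}-\sigma_a=\frac{3a+1}{2\pi i}\int_{i\bR}Q(\omega)\dd\omega,\qquad Q=\frac{\pi M_a(\omega)}{((2a+1)^2-\omega^2)\cos\frac{\pi\omega}2}.
\]
This is a case of Rahman's beta integral \cite{Ra}, which we can evaluate directly. The function
\[
V(\omega)=\frac{\pi\,\Gamma(a+1\pm\omega)}{\sin\frac{\pi\omega}2\,\Gamma(a+1\pm\frac\omega2)}
\]
satisfies $V(\omega+1)-V(\omega-1)=4a(a+1)(2a+1)Q(\omega)$. In the strip $|\Re\omega|\le1$ it decays exponentially, and its only pole is at $0$, with residue $2$. Hence
\[
\sigma_{a+1}-\sigma_a=\frac{3a+1}{2a(a+1)(2a+1)}=\frac1{2a}+\frac1{2a+1}-\frac1{a+1},
\]
and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:third}]
Since $B>0$, we may assume $t>t_0$. As $t_0\ge\frac{10}{3\pi}>1$, this gives $\xi>0$. By \eqref{eq:psym} and the monotonicity of $W$,
\begin{equation}\label{eq:lower}
(\cR p)(-\xi)\ge W(0)\Big(2\int_0^\infty p-\int_\xi^\infty p\Big)+\frac\mu2\int_x^1W(v)\frac{\mathrm dv}v .
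\end{equation}
The two sides differ by $o(1)$ as $t\to\infty$. Put
\begin{gather*}
\ell=\pi(t-t_0),\qquad L=\int_\xi^\infty(1-\tanh y)\dd y=\log\frac2{1+h},\\
\lambda=L-\int_\xi^\infty(1-\rho^{-1})\dd\xi,\qquad U(x)=\frac12\int_0^x\Big(\frac{W(v)}{W(0)}-1\Big)\frac{\mathrm dv}v .
\end{gather*}
By \eqref{eq:xi}, $\frac12\log\frac1x=\pi t-\frac12\log1728+\lambda$. Expanding the formula \cite[7.512]{GR}
\[
\int_0^1v^{s-1}W(v)\dd v=\frac{\Gamma(s)\Gamma(s+1)}{\Gamma(s+\frac56)\Gamma(s+\frac76)}
\]
at $s=0$ gives $U(1)=\frac12\log432-3$. So \eqref{eq:psym}, \eqref{eq:lower} and Lemma \ref{lem:t0} give
\begin{equation}\label{eq:lower2}
\frac{\pi}{3\mu}(\cR p)(-\xi)\ge\ell+\lambda-\frac L2-U(x),
\end{equation}
where both sides are $\ell+o(1)$. This proves the asymptotic formula for $B$, with $\alpha=3\mu$.

We now bound the error terms. Since $E_2<1<\rho$, \eqref{eq:xi} gives $\rho-1\le L/3$. By convexity $L\le(1-h)\log2$, so $1-\rho^{-1}\le(1-h)/4$. Hence $\lambda\ge\frac34L$. Also $L\ge(1-h)/2\ge x/4$. Next, for $0<v<1$,
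\[
36W'(v)={}_2F_1(\tfrac56,\tfrac76;2;1-v)\le{}_2F_1(1,1;2;1-v)=\frac{\log(1/v)}{1-v}\le1+\log\frac1v .
\]
Integrating twice gives $U(x)\le\frac{\pi x}{216}(3+\log\frac1x)\le\frac x{60}(3+\log\frac1x)$. Lemma \ref{lem:t0} and $U(1)\ge0$ show that $\pi t_0\le3+\log2\le\frac12\log1728$, so $\log\frac1x\le2(\ell+\lambda)$. The right side of \eqref{eq:lower2} is therefore at least
\[
\Big(1-\frac x{30}\Big)\ell+\Big(\frac{29}{30}\cdot\frac34-\frac12-\frac15\Big)L>\Big(1-\frac x{30}\Big)\ell .
\]
Finally, $x<1728q$ gives $\rho^2\ge1+240q\ge1+\frac{5x}{36}$, so $\rho(1-\frac x{30})\ge1$. By \eqref{eq:Phi}, we obtain $\Delta^nB>\alpha(t-t_0)$. The last assertion follows from $\Delta(it)<e^{-2\pi t}$.
\end{proof}

For $\ep=0$, \eqref{eq:Phi} and the behavior of $W$ at $0$ give $B(t)\sim te^{2\pi nt}$. So in both cases
\begin{equation}\label{eq:Hn}
\cH(n)\ge\tfrac14 .
\end{equation}

\section{The remaining dimensions, and sphere packings}\label{sec:sum}

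\subsection{An obstruction}

We use the summation formulas attached to modular forms, as in Cohn--Triantafillou \cite{CT}.

\begin{lemma}\label{lem:sum}
Consider any pair of type $(d,n,N)$ with $d>0$. Let $g=\sum g_mq^m$ be a holomorphic modular form of weight $d/2$ on $\Gamma_0(2)$ with $g|S=O(q^{n+1/2})$. Then
\[
\sum_{m=0}^ng_m\cH(m)=\frac12\int_0^\infty B(t)\,(g|S-g|ST)(it)\dd t .
\]
\end{lemma}

\begin{proof}
Write $g|S=\sum_{s\in\frac12\bZ}g_s^*q^s$. The identity $\sum g_m\phi(\sqrt{2m})=\sum g^*_s\widehat\phi(\sqrt{2s})$ holds for the Gaussians $\phi=e^{\pi i\|\bx\|^2z}$. They span a dense subspace of the radial Schwartz space \cite[Lemma 2.2]{CKMRV2}, so it holds for $\phi=H$. On the right, only the terms with $s>n$ and $s\notin\bZ$ survive. Now apply \eqref{eq:magic}. The sum and the integral may be exchanged, because $g_s^*$ grows polynomially and $B(t)=O(e^{-1/t})$ as $t\to0$.
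\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Write $d=24n+16+8j$ and take $g=\Delta^nE_4^jH_2^2H_3H_4$. Then $g=O(q^{n+1})$ and $g|S=O(q^{n+1/2})$. Lemma \ref{lem:sum} gives
\[
\int_0^\infty B(t)\,\big(\Delta^nE_4^jH_2H_3H_4(H_3+H_4)\big)(it)\dd t=0 .
\]
The second factor is positive and $B$ is not identically zero. So $B$ changes sign.
\end{proof}

\subsection{Positivity at the origin}

We return to the pair of Proposition \ref{prop:formula}. Write $\Delta^{-n}=\sum_{j\ge0}b_jq^{j-n}$. The next proof uses Lagrange inversion in the manner of \cite{MOS}.

\begin{proposition}\label{prop:origin}
For integers $0\le m\le n$, we have $\cH(m)\ge b_{n-m}/4>0$.
\end{proposition}

\begin{proof}
For a power series $g$, put $\langle g\rangle=\sum_{j\le n}g_j\cH(j)$. Let
\[
\varpi=\frac{H_2^2}{H_3H_4}=256q\prod_{j\ge1}(1+q^j)^{24},\qquad v_i=\Delta^n(H_3H_4)^{1-\ep}\varpi^{-i}\quad(0\le i\le n).
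\]
We have $\langle v_0\rangle\ge\frac14$ by \eqref{eq:Hn}. For $i\ge1$, Lemma \ref{lem:sum} gives $\langle v_i\rangle>0$, because $H_3>H_4$ on the imaginary axis and
\[
v_i|S-v_i|ST=\Delta^n\big((H_2H_3)^{i+1-\ep}H_4^{-2i}-(-H_2H_4)^{i+1-\ep}H_3^{-2i}\big).
\]
Expanding $q^m/v_0$ in powers of $\varpi$ gives $q^m\equiv\sum_i\beta_iv_i\pmod{q^{n+1}}$. Here $\beta_i$ is the constant term of
\[
q^m\Delta^{-n}(H_3H_4)^{\ep-1}\varpi^i\,\frac{D\varpi}{\varpi}.
\]
The series $(H_3H_4)^{-1}=\prod_j\big(\frac{1+q^j}{1-q^j}\big)^8$ and $D\varpi/\varpi=\frac12(H_3+H_4)$ have nonnegative coefficients and constant term $1$. So $\beta_i\ge0$ and $\beta_0\ge b_{n-m}$. Since $\cH(m)=\sum\beta_i\langle v_i\rangle$, the result follows.
\end{proof}

This proves $H(\mathbf 0)=\widehat H(\mathbf 0)>0$. Theorem \ref{thm:main} and \eqref{eq:magic} give $c_d\le2n$. If $\ep=1$ and $s>n-1$, then
\[
\cH(s)=\sin^2(\pi s)\bigg(\int_0^\infty\big(B(t)-\alpha\max(t-t_0,0)e^{2\pi nt}\big)e^{-2\pi st}\dd t+\frac{\alpha e^{-2\pi(s-n)t_0}}{4\pi^2(s-n)^2}\bigg).
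\]
This is nonnegative by Theorem \ref{thm:third}. Thus $c_d\le2n-2\ep$, which is the first part of Theorem \ref{thm:last}.

\begin{corollary}\label{cor:packing}
Let $d$ be as in \eqref{eq:param}, and let $\mathcal X\subset\bR^d$ be a finite union of cosets of a lattice $\Lambda$. Suppose that all squared distances in $\mathcal X$ lie in $\{2n+2,2n+4,\dots,2N_d\}\cup(2N_d,\infty)$, and that all nonzero vectors of $\Lambda^*$ have squared length at least $c_d$. Then $\mathcal X$ has at most one point per unit volume. Every extremal even unimodular lattice attains this bound.
\end{corollary}

\begin{proof}
We argue as in \cite{CE,GV}. Let $\bx_1,\dots,\bx_J$ represent the cosets. By Poisson summation,
\[
JH(\mathbf 0)\ge\sum_{j,l}\sum_{\mathbf v\in\Lambda}H(\mathbf v+\bx_j-\bx_l)=\frac1{\operatorname{covol}\Lambda}\sum_{\mathbf w\in\Lambda^*}\widehat H(\mathbf w)\Big|\sum_je^{2\pi i\mathbf w\cdot\bx_j}\Big|^2\ge\frac{J^2\widehat H(\mathbf 0)}{\operatorname{covol}\Lambda}.\qedhere
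\]
\end{proof}

\section{The last sign change}\label{sec:last}

It remains to prove the limit in Theorem \ref{thm:last}. Throughout this section $n$ is large, and implied constants do not depend on $n$. Put $\phi_s(t)=\Delta(it)^{-n}e^{-2\pi st}$. Then
\begin{equation}\label{eq:phi}
\phi_s'(t)/\phi_s(t)=2\pi(nE_2(it)-s),
\end{equation}
where $E_2(it)$ is increasing and $E_2(i)=3/\pi$. We shall see that the last sign change of $\cH$ is at $s\sim3n/\pi$.

\subsection{A contour formula}

\begin{lemma}\label{lem:contour}
For $r\ge1$ and $s\ge0$,
\[
\cH(s)=\sin^2(\pi s)\int_0^rB(t)e^{-2\pi st}\dd t+\frac{\cos2\pi s}2\int_r^\infty\Phi(it)e^{-2\pi st}\dd t+Z_r(s),
\]
where $Z_r(s)$ and $Z_r'(s)$ are $O(r^2\phi_s(r))$.
\end{lemma}

\begin{proof}
Let $\Psi=\Phi-\Phi|_kS$, so that $\Psi(it)=\Phi(it)+B(t)$. By \eqref{eq:second}, $\Psi(z+1)+\Psi(z-1)=-2(\Phi|_kS)(z)$. Hence $\Re\Psi(it-1)=B(t)$. For large $s$, integrate $\Psi(z-1)e^{2\pi isz}$ around the half-strip $0\le\Re z\le1$, $\Im z\ge r$, and take imaginary parts. This gives the formula with
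\[
Z_r(s)=\frac12\Im\int_0^1\Psi(ir+u-1)e^{2\pi is(ir+u)}\dd u .
\]
It extends to $s\ge0$ by analyticity. Since $\Delta^{-1}$ has positive coefficients, it remains to show that $\int_0^1|(\Delta^n\Psi)(ir-u)|\dd u=O(r)$.

By \eqref{eq:Phi}, the evenness of $f$ and \eqref{eq:psym}, on the imaginary axis we have
\[
\Delta^n\Psi=\rho^{\kappa/2}\Big(2\int_0^\infty p(y)W(x\cosh^2y)\dd y+\frac{\ep\mu}2\int_x^1W(v)\frac{\mathrm dv}v\Big).
\]
In the region $-1<\Re z<0$, $\Im z\ge1$, we have $|\rho|\asymp1$, $|x|\asymp|q|$ and $-2\pi<\arg x<0$. The function $W$ continues analytically to $-2\pi<\arg v<0$. Its local exponents at $0,1,\infty$ give there
\[
W(v)\ll1+\big|\log|v|\big|+|v|^{1/6}+\log^+|1-v|^{-1},
\]
and the logarithms can be omitted if $\ep=1$. So the formula continues to this region, and its second term is $O(r)$.

For the first term, $1-x\cosh^2y$ is holomorphic for $|q|\le e^{-2\pi}$ and equals $1$ at $q=0$. By Jensen's formula, the mean of $\log^+|1-x\cosh^2y|^{-1}$ over $|q|=e^{-2\pi r}$ is at most that of $\log^+|1-x\cosh^2y|$. Thus the mean of $|W(x\cosh^2y)|$ is $O(r\cosh y)$. Finally, $\int_0^\infty p(y)\cosh y\dd y\le\mu\le2$.
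\end{proof}

\subsection{Estimates}

\begin{lemma}\label{lem:upper}
We have
\[
B(t)\ll\sqrt n\,t^{6n-2}\Delta(i)^{-n}\quad(t\le1),\qquad \Phi(it)\ll\sqrt n\,(t/r)^{6n}\Delta(ir)^{-n}\quad(t\ge r\ge1).
\]
\end{lemma}

\begin{proof}
Add to $Y$ independent summands for the integers $j\ge a$ missing from $\Omega$. The sum has Laplace transform $\Gamma(a+\omega)\Gamma(a-\omega)/\Gamma(a)^2$, so its density is proportional to $\sech^{2a}(y/2)$. Jensen's inequality gives
\begin{equation}\label{eq:moment}
\bE\cosh^{2a-2}(Y/2)\ll\sqrt n .
\end{equation}
Let $\xi\ge0$. If $\ep=0$, then $(\cR p)(\xi)\le\bP(Y>\xi)$. If $\ep=1$, then $W(v)\le\sqrt v$ for $v\ge1$, so $(\cR p)(\xi)\le\bE[e^{Y-\xi}\mathbf 1_{Y>\xi}]\sech\xi$. In both cases \eqref{eq:moment} gives $(\cR p)(\xi)\ll\sqrt n\cosh^{-4n}(\xi/2)$.

By \eqref{eq:Phi}, it now suffices to show that
\[
t^6\Delta(it)\cosh^4(\xi/2)=\frac{w^{12}(1+\sech\xi)^2}{6912},\qquad w=(t\rho)^{1/2},
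\]
is increasing for $\xi\ge0$; note that it is even in $\xi$. From $D^2=\partial_1\partial_{-1}+\frac1{144}E_4$, $D^2t=0$ and \eqref{eq:xi}, we get $w''=\frac5{36}w\sech^2\xi$. So for $\xi\ge0$ we have $w'\ge\frac5{36}w(0)\tanh\xi$ and $w\le w(0)\cosh^{5/36}\xi$. Therefore
\[
\frac{6w'}w\ge\frac{5\tanh\xi}{6\cosh^{5/36}\xi}\ge\frac{\tanh\xi}{1+\cosh\xi}=-\big(\log(1+\sech\xi)\big)'.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lowerb}
For every sufficiently small $\eta>0$ and all large $n$, we have $(\cR p)(\xi)\ge e^{-40\eta^2n}$ for $0\le\xi\le\eta$.
\end{lemma}

\begin{proof}
By the definitions of $\cR$ and $I$, $(\cR p)(\xi)\gg_\eta\bP(3\eta<Y<1)$. The variable $Y$ is distributed as a centered Gaussian with random variance $\sum_{j\in\Omega}2X_j/j^2$, where the $X_j$ are independent standard exponentials. The terms with $a\le j\le2a$ show that this variance exceeds $1/(4a)$ with probability tending to $1$. Hence $\bP(Y>3\eta)\ge e^{-18\eta^2a-o(a)}$. By \eqref{eq:moment}, $\bP(Y\ge1)$ is negligible in comparison when $\eta$ is small.
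\end{proof}

\subsection{Proof of the limit}

Fix a small $\delta>0$. Since $d/(4\pi)\sim6n/\pi$, the following two propositions finish the proof of Theorem \ref{thm:last}.

\begin{proposition}
For large $n$, we have $\cH(s)<0$ for all $s\in\frac12+\bZ$ with $0<s\le(3/\pi-\delta)n$.
\end{proposition}

\begin{proof}
The function $t^{6n-2}e^{-2\pi st}$ is increasing on $(0,1]$. So Lemmas \ref{lem:contour} and \ref{lem:upper}, with $r=1$, give
\[
\cH(s)=-\frac12\int_1^\infty\rho^{\kappa/2}(\cR p)(\xi)\phi_s(t)\dd t+O(\sqrt n\,\phi_s(1)).
\]
By \eqref{eq:phi}, $\phi_s(t)\ge e^{2\pi\delta n(t-1)}\phi_s(1)$ for $t\ge1$. Restrict the integral to $\eta/2\le\xi\le\eta$, where $t-1\asymp\eta$, and apply Lemma \ref{lem:lowerb}. If $\eta$ is small compared with $\delta$, the integral exceeds $\phi_s(1)$ by a factor exponential in $n$.
\end{proof}

\begin{proposition}
For large $n$, we have $\cH(s)>0$ for $(3/\pi+\delta)n\le s\le n$.
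\end{proposition}

\begin{proof}
Let $m$ be an integer nearest to $s$, and put $l=n-m$. Choose $r$ so that $n(1-E_2(ir))=\max(l-2\sqrt n,1)$. Then $r=O(\log n)$. Also $r\ge r_0$, where $r_0>1$ is defined by $E_2(ir_0)=3/\pi+\delta/2$. We claim that, uniformly in $s$,
\begin{equation}\label{eq:saddle}
\phi_m(r)\le e^{o(n)}b_l .
\end{equation}
With $q=e^{-2\pi r}$, the numbers $b_jq^{j-l}/\phi_m(r)$ form a probability distribution in $j$, with mean $n(1-E_2)$ and variance $-nDE_2\le n$. Suppose that the mean is $l-2\sqrt n$. By Chebyshev's inequality, some $j\in[l-4\sqrt n,l]$ has probability $\gg n^{-1/2}$. Since $b_j\le b_l$, \eqref{eq:saddle} follows. If instead the mean is $1$, then $\sum b_jq^j=O(1)$ and $l\le2\sqrt n+1$, so \eqref{eq:saddle} holds again.

Let $\mathcal E(s)$ be the sum of the last two terms in Lemma \ref{lem:contour}. By Proposition \ref{prop:origin}, $\mathcal E(m)=\cH(m)\ge b_l/4$. By Lemmas \ref{lem:contour} and \ref{lem:upper} and \eqref{eq:saddle}, $|\mathcal E'|\le e^{o(n)}b_l$ on $[m-\frac12,m+\frac12]$.

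For the first term, fix a closed interval inside $(1,r_0)$. On it we have $\Delta^nB\gg1$. This follows from \eqref{eq:Phi}, together with $\bE Y^2\to0$ if $\ep=0$ and \eqref{eq:psym} if $\ep=1$. On the same interval, \eqref{eq:phi} gives $\phi_s(t)\ge e^{cn}\phi_m(r_0)\ge e^{cn}b_l$ for some $c=c(\delta)>0$. After decreasing $c$, we obtain
\[
\cH(s)\ge b_l\Big(e^{cn}(s-m)^2-e^{o(n)}|s-m|+\frac14\Big).
\]
For large $n$, this quadratic polynomial in $|s-m|$ has negative discriminant, so it is positive.
\end{proof}

\end{document}
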